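\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regularity for the LSF without Surgery]{A Short Proof of Mramor's Regularity Theorem for the Level Set Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of Mramor's theorem that the level set flow turns a small 2-convex perturbation of a nearly flat hypersurface into a smooth graph, however large its area. Surgery and Brakke flows are replaced by one integration by parts on smooth graphs. The proof needs only mean convexity and small enclosed volume.
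\end{abstract}

\maketitle

\section{Introduction.}

A hypersurface moving by mean curvature usually becomes singular, and one continues it as a weak solution such as the level set flow \cite{ES,CGG,I}. The basic criterion for a weak solution to be smooth, due to Brakke \cite{B} (see also White \cite{W1}), asks for density ratios close to one.

Mramor \cite[Theorem 1.3]{M} found a criterion which allows arbitrary initial density: if a hypersurface is 2-convex and close to a plane in some region, then its level set flow soon becomes a smooth graph there. He localizes the flow with surgery of Haslhofer and Kleiner \cite{HK1}, and shows that it converges to the level set flow using work of Lauer \cite{L} and of Hershkovits and White \cite{HW}. He then applies White's multiplicity bound \cite{W0} and the regularity theorem for Brakke flows. Here we give a direct proof, in which every estimate is made on a smooth flow.

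Throughout, $n\ge2$, points of $\R^{n+1}$ are written $x=(x',x_{n+1})$, $e=e_{n+1}$, and $P=\{x_{n+1}=0\}$. We let $M=\partial K$ be a smooth properly embedded hypersurface bounding a closed region $K$, with mean curvature $H$ taken for the outward normal, and we let $L_t$ be its level set flow. For a nonempty bounded open set $D\subset P$ and a height $h>0$, put
\[
D_s=\{x':\dist(x',D)<s\},\qquad Z_s=D_s\times(-s,h+s).
\]

\begin{defn}\label{def}
We call $M$ $\eps$-admissible for the data $(D,R,r,m)$ if, for some $h>0$:
\begin{enumerate}
\item each point of $M\setminus Z_{R/10}$ has interior and exterior tangent balls of radius $r$;
\item $H>0$ on $M\cap Z_R$;
\item over the collar $D_R\setminus D$, the set $K\cap Z_R$ is the subgraph of a function $f$ with $|f|+|Df|\le\eps$, and $H\ge\eps^m$ on its graph;
\item $K$ contains all points of $Z_R$ with $x_{n+1}<-\eps$ and none with $x_{n+1}>h$, and $K\cap Z_R\cap\{x_{n+1}>0\}$ has volume at most $\eps$.
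\end{enumerate}
\end{defn}

\begin{thm}\label{main}\textbf{(Regularity without density bounds)}
Fix $D$, $R,r>0$ and $m\ge1$. There is $\eta=\eta(n,R,r)>0$, and for each $T\in(0,\eta]$ there is $\eps_0=\eps_0(n,D,R,r,m,T)>0$, with the following property. If $M$ is $\eps$-admissible with $\eps\le\eps_0$, then for $t\in[T,\eta]$ the level set flow $L_t$ is a smooth mean curvature flow with $|A|\le C(n,R,r)$, and $L_t\cap Z_{R/3}$ is a smooth graph over $D_{R/3}\subset P$.
\end{thm}

To recover \cite[Theorem 1.3]{M}, let $M$ be in the class $\Sigma$ of that paper and let $D$ be the part of $P$ under the perturbed region $\Omega$. As in the proof given there, it is understood that no other sheet of $M$ enters the region considered. Since $M$ is compact or asymptotically flat, (1) holds, with $r$ determined by $M$ away from $\Omega$. Noncollapsing gives (2). In the collar, $\Sigma$ requires $\|f\|_{C^4}\le3\eps$ and $H>c\eps$. So if either the volume bound $V$ or the height bound $h$ is chosen of order $\eps$, then (3) and (4) hold with $m=2$ and a fixed multiple of $\eps$. The statement in \cite{M} fixes its time interval by quoting a separate theorem on the existence of a flow with surgery. We neither use nor reprove that theorem; one may take the smaller of the two values of $\eta$.

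We do not need 2-convexity, a noncollapsing constant or volume growth. Moreover $\eps_0$ is independent of $h$, so the tall thin spikes discussed at the end of \cite[Section 5]{M} are covered.

The idea is that a mean convex flow moves in one direction, so $\iint|H|$ is just the volume it sweeps out, and this is small. The first variation formula bounds $\int(1-\nu\cdot e)^2$ by $\int|H|$, up to a small error from the collar. In turn, smallness of $\int(1-\nu\cdot e)^2$ forces the Gaussian densities of a boundary to be at most nearly one. No a priori area bound enters.

The closest results apart from \cite{M} are Lahiri's theorem \cite{Lah} on almost graphical smooth flows, where the nongraphical part must have small area, and the halfspace convergence theorem of Haslhofer and Kleiner \cite{HK}, which uses noncollapsing and White's one-sided minimization. Several of our tools are borrowed. Approximation by graphs in one more dimension comes from Evans and Spruck \cite{ES} and Ilmanen \cite{I}; see also \cite{SS}. Section 4 is a linearized form of the nonfattening argument of \cite{HW}, and its barrier, the mean curvature glued to a constant, is also used by Colding and Minicozzi \cite{CM}.

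The stability of the plane \cite[Corollary 1.5]{M} follows as well.

\begin{cor}\label{plane}\textbf{(Convergence to a plane)}
In Theorem \ref{main}, suppose also that $P_1$ is a hyperplane with unit normal $\omega$, that $\nu\cdot\omega\ge b>0$ on $M\setminus Z_{R/10}$, and that $\dist(x,P_1)\to0$ as $x\to\infty$ in $M$. If $\eps$ is small, depending also on $b$, then $L_t$ is a smooth entire graph over $P_1$ for all $t\ge T$, and it converges smoothly to $P_1$ as $t\to\infty$.
\end{cor}

\section{Background on Smooth Flows and the Level Set Flow.}

\subsection{Smooth flows}
Let $N_t\subset\R^{k+1}$ be a smooth properly embedded flow with velocity $-H\nu$, where $H=\Div\nu$. The coordinate functions and $|q-p|^2+2kt$ (for fixed $p$) solve the heat equation on $N_t$. The mean curvature, the components of $\nu$, and the normal variation of any family of flows are \emph{Jacobi fields}, that is, solutions of
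\[
\heat v=|A|^2v .
\]
Comparison with spheres shows that $N_t$ lies within distance $\sqrt{2kt}$ of $N_0$. By the interior estimates of Ecker and Huisken \cite{EH}, if $|A|\le1/\ell$ in $B_\ell(p)$ on $[0,t]$, with $t\le\ell^2$, then $|\nabla^jA|\le C(j,k)\ell^{-1}t^{-j/2}$ on $N_t\cap B_{\ell/2}(p)$.

Call $N$ \emph{$\ell$-regular} at $p\in N$ if, in some orthonormal coordinates centered at $p$, the set $N\cap(B^k_\ell\times(-\ell,\ell))$ is a graph over $B^k_\ell$ with slope at most $1/2$ and $|A|\le1/\ell$. We use two standard theorems, neither of which involves mean convexity.

\begin{thm}\label{pseudo}\textbf{(Pseudolocality)}
There is $\theta=\theta(k)>0$ such that if $N_0$ is $\ell$-regular at $p$, then for $t\le\theta^2\ell^2$, $N_t$ is $\theta\ell$-regular at each of its points in $B_{\theta\ell}(p)$.
\end{thm}

The curvature bound here is \cite[Theorem 7.5]{CY}. The persistence of the graph is \cite[Theorem 1.5]{INS}, in the local form of \cite[Section 2.2]{Lah}. Next is White's theorem \cite{W1} for smooth flows, combined with Huisken's monotonicity formula; see \cite[Theorem 5.6]{E}, and \cite[Section 2.1]{Lah} for this formulation.

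\begin{thm}\label{white}\textbf{(Local regularity)}
There are $\delta_0\in(0,1)$ and $\Lambda$, depending only on $k$, with the following property. Let $p\in N_{t_1+s}$ with $s>0$, and suppose that
\[
\int_{N_{t_1}\cap B_{\Lambda\sqrt s}(p)}(4\pi\sigma)^{-k/2}\exp\Big(-\frac{|q-y|^2}{4\sigma}\Big)\,d\mathcal H^k(q)\le1+\delta_0
\]
for all $y\in\R^{k+1}$ and $\sigma\in[s/2,s]$. Then $|A|(p,t_1+s)\le\Lambda/\sqrt s$.
\end{thm}

\subsection{The level set flow}
For bounded uniformly continuous initial data $w_0$, the equation
\begin{equation}\label{lse}
w_t=|Dw|\Div(Dw/|Dw|)
\end{equation}
has a unique bounded continuous viscosity solution. Solutions obey the comparison principle, and are preserved by locally uniform limits and by continuous relabeling of their values \cite{ES,CGG,GGIS}. Comparison with translates and with $w_0\pm Ct$ bounds the spacetime Lipschitz constant of $w$ in terms of $\|w_0\|_{C^2}$. If $w_0$ is comparable to a truncated signed distance to $M$, then $L_t=\{w(\cdot,t)=0\}$.

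The level set flow has the semigroup property and agrees with smooth flows of bounded geometry. In particular, by short time existence \cite{EH} and Theorem \ref{pseudo}, a hypersurface which is $\ell$-regular everywhere has a smooth level set flow on $[0,\theta^2\ell^2]$.

\section{Localizing Mean Convexity on Approximating Graphs.}

After a dilation we may assume $R=10$; this replaces $\eps$ by a fixed multiple and $m$ by $m+1$. We may also assume $r\le1/4$. Constants $C$ depend only on $n,D,r,m$, and $\eps$ is small in terms of these and $T$. Constants $C_M,c_M>0$ may depend on $M$ and $\eps$, but never on the parameters $\mu,a$ introduced below. We work on the time interval $[0,\tau]$ defined by
\[
\exp(-1/\sqrt\tau)=\eps^{m+1}.
\]
As $\eps\to0$, $\tau$ tends to zero more slowly than any positive power of $\eps$. The reason for this choice is the following standard tail estimate.

\begin{lem}\label{tail}
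Let $N_t\subset\R^{k+1}$, $0\le t\le\tau\le1$, be a smooth flow, and let $g\le C_0$ be a smooth function on $N_t\cap\overline B_1(p)$, where $C_0>0$. Suppose that $g\le0$ at $t=0$ and that $\heat g\le C_0g$ wherever $g>0$. Then $g(p,t)\le C(k,C_0)\,\eps^{m+1}$ whenever $p\in N_t$.
\end{lem}

\begin{proof}
The function
\[
\psi(q,t)=C_0\exp\Big(\frac{|q-p|^2+2kt-1}{\sqrt\tau}+\frac{4t}{\tau}+C_0t\Big)
\]
satisfies $\heat\psi\ge C_0\psi$ in $B_1(p)$ and $\psi\ge C_0$ on $\partial B_1(p)$. So $g\le\psi$ by the maximum principle. Now put $q=p$.
\end{proof}

If $v$ is a Jacobi field and $\beta\ge0$ is a constant, then $\heat(\beta-v)\le|A|^2(\beta-v)$. So the lemma applies to $g=\beta-v$ in a ball where $|A|\le C$, $v\ge-C$, and $v\ge\beta$ initially.

\subsection{The graphs}
We first choose a smooth function $\rho$ with the same sign as the signed distance $d$ to $M$ (negative in $K$), equal to $d$ near $M$, and such that
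\begin{equation}\label{rho}
|\rho|+|D\rho|+|D^2\rho|\le C_M,\qquad |\rho|+|D\rho|\ge c_M,
\end{equation}
where outside $Z_2$ the constants depend only on $n$ and $r$. To do so, fix a smooth odd nondecreasing function $\xi$ with $\xi(s)=s$ on $[0,\frac14]$ and $\xi$ constant on $[\frac12,\infty)$. Take $\rho=r\xi(d/r)$ outside $Z_2$, take $\rho=r'\xi(d/r')$ with $r'$ very small near $\overline Z_{3/2}$, and join the two with a cutoff function.

Write points of $\R^{n+2}$ as $(x,z)$. For $\mu\in(0,1)$ and $a\in\R$, let
\[
F_0(x,z)=\rho(x)+\mu\sinh z,\qquad N^a_0=\{F_0=a\}.
\]
Then $N_0^a$ is the graph of a smooth function of $x$ with bounded $C^2$ norm. By \cite{EH} and standard parabolic theory, it flows for all time through smooth graphs $N^a_t=\{z=u^a(x,t)\}$, which have bounded slope and curvature for fixed $\mu,a$ and depend smoothly on $a$. We write the upward normal as $\nu=(\nu',\nu_e,\nu_z)\in\R^n\times\R\times\R$. Thus $\nu_z>0$ and $\partial_tu^a=-H/\nu_z$.

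On $N^a_0$ we have
\begin{equation}\label{cosh}
|\partial_z^2F_0|=|\rho-a|\le\partial_zF_0=\mu\cosh z\le1+|\rho-a|.
\end{equation}
Let $|a|\le a_0$, where $a_0>0$ is small depending on $M$. By \eqref{rho} and \eqref{cosh}, $|DF_0|$ is bounded below on $N_0^a$, and $|DF_0|+|D^2F_0|$ is bounded above within unit distance of $N_0^a$, uniformly in $\mu$. Hence $N_0^a$ is $c_M$-regular everywhere, and $c(n,r)$-regular outside $Z_{5/2}\times\R$. Theorem \ref{pseudo} and the interior estimates now give $\ell=\ell(n,r)\in(0,\frac12)$ such that, for $t\le\tau$,
\begin{equation}\label{outside}
N^a_t\text{ is $\ell$-regular and }|\nabla A|\le Ct^{-1/2}\text{ outside }Z_3\times\R .
\end{equation}

\subsection{Mean convexity}
The graphs need not be mean convex where they bend away from the vertical. Adding a multiple of $\nu_z$ to $H$ corrects this, and the added term will disappear in the limit.

\begin{prop}\label{convex}
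After decreasing $a_0$, there is $\kappa>0$, independent of $\mu$ and $a$, such that
\[
J:=H+\kappa\nu_z\ge c_M\quad\text{on }N^a_t\cap(\overline Z_8\times\R),\qquad 0\le t\le\tau,\quad|a|\le a_0.
\]
\end{prop}

\begin{proof}
Consider points $(x_j,z_j)\in N_0^{a_j}$, for arbitrary values $\mu_j$, with $x_j\to x\in\overline Z_9$, $a_j\to0$ and $\nu_z\to0$. By \eqref{cosh}, $\partial_zF_0$, $\partial^2_zF_0$ and $\rho$ tend to zero along the sequence. So $x\in M$, and $H$ tends to the mean curvature of $M$ at $x$. By Definition \ref{def}(2) and (3), the inequalities
\[
J\ge c_M\ \text{ over }\overline Z_9,\qquad J\ge\eps^m/2\ \text{ over }\overline Z_9\setminus Z_3
\]
therefore hold on $N^a_0$, for any $\kappa\ge0$, wherever $|a|$ and $\nu_z$ are below a threshold independent of $\mu$. Since $|H|\le C_M$ on $N_0^a$, a large $\kappa$ makes them hold also where $\nu_z$ is above the threshold.

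Now $J$ is a Jacobi field. Outside $Z_3\times\R$ we have $J\ge H\ge-C$ by \eqref{outside}, whatever the size of $\kappa$. Lemma \ref{tail} for $g=\eps^m/2-J$ gives $J\ge\eps^m/2-C\eps^{m+1}\ge\eps^m/4$ over $\partial Z_8$. The minimum principle on the compact part of the graph over $\overline Z_8$ finishes the proof.
\end{proof}

From now on we omit $a$ when $a=0$, and we put $E_t=\{z\le u(x,t)\}$ and $Q_s=Z_s\times(-s,s)$. As $\mu\to0$, the region $E_0$ converges smoothly on compact sets to $K\times\R$.

\begin{lem}\label{collar}
For small $\mu$ and $0\le t\le\tau$:
\begin{enumerate}
\item $N_t\cap\overline Q_8$ lies in the slab $-3\eps\le x_{n+1}\le h+1$. The points of $\overline Q_8$ below this slab belong to $E_t$, and those above it do not.
\item $\nu_e\ge1-2\eps$ at the points of $N_t\cap\overline Q_8$ with $x'\notin D_4$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\mu$ we have $-2\eps\le x_{n+1}\le h+\frac12$ on $N_0\cap\overline Q_9$, and $\nu_e\ge1-\eps$ on the part of this set outside $Z_3\times\R$. Lemma \ref{tail} for $g=-2\eps-x_{n+1}$ and for $g=1-\eps-\nu_e$ gives the two lower bounds. The upper bound holds because $N_t$ is within $C\sqrt\tau$ of $N_0$. Finally, a point which the flow never meets cannot change sides.
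\end{proof}

\section{Convergence of the Graphs to the Level Set Flow.}

Fix $\mu$. By the maximum principle $\partial_au^a$ is positive and bounded, and $u^a\to\pm\infty$ as $a\to\pm\infty$. So the graphs $N^a_t$ are the level sets $\{F(\cdot,t)=a\}$ of a function $F$, and $\tanh F$ solves \eqref{lse} in $\R^{n+2}$. The initial values $\tanh F_0$ are bounded in $C^2$ uniformly in $\mu$, and tend locally uniformly to $\tanh\rho$. By Section 2.2 and the Arzel\`a--Ascoli theorem,
\begin{equation}\label{limit}
F(x,z,t)\to w(x,t)\quad\text{locally uniformly as }\mu\to0,
\end{equation}
where $w$ is the Lipschitz solution of \eqref{lse} with initial value $\rho$. In particular, every limit point of the flows $N_t$ lies in $L_t\times\R$. We need the converse.

\begin{prop}\label{nofat}
For $0<t<\tau$, every point of $L_t\times\R$ is the limit as $\mu\to0$ of points of $N_{t_\mu}$, with $t_\mu\to t$. Moreover
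\begin{equation}\label{vertical}
\lim_{\mu\to0}\int_0^\tau\!\!\int_{N_t\cap Q_8}\nu_z=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $|a|\le a_0$. The normal variation $v=\nu_z\partial_au^a=1/|DF|$ is a Jacobi field on $N_t^a$, and $v\le C_M$ initially. Take a cutoff function $\chi(x)$, equal to one on $Z_4$ and supported in $Z_8$, and put $G=\chi J+1-\chi$. Then $G\ge c_M$ by Proposition \ref{convex}, and
\[
(\partial_t-\Delta-|A|^2)G=(J-1)\heat\chi-2\nabla\chi\cdot\nabla J-(1-\chi)|A|^2 .
\]
The right side vanishes over $Z_4$, and elsewhere it is at least $-C_Mt^{-1/2}G$ by \eqref{outside}. So $\exp(2C_M\sqrt t)\,G$ is a supersolution of the Jacobi equation. For fixed $\mu$ this equation is uniformly parabolic with bounded coefficients in the coordinates $x$, and $v$ is bounded. The maximum principle thus gives $v\le C_MG\le C_M(1+|H|)$. Since $F_t=H|DF|$, this says that the spacetime gradient of $F$ satisfies
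\[
|(DF,F_t)|\ge c_M\quad\text{wherever }|F|\le a_0\text{ and }0\le t\le\tau .
\]

Suppose $w(x,t)=0$ with $0<t<\tau$. Follow the spacetime gradient line of $F$ through $(x,0,t)$ for a small length $s$ in each direction, and let $\mu\to0$. By \eqref{limit},
\[
\max_{\overline B_s(x,t)}w\ge c_Ms,\qquad\min_{\overline B_s(x,t)}w\le-c_Ms .
\]
Hence, for any $z$ and all small $\mu$, $F(\cdot,z,\cdot)$ has a zero in $\overline B_s(x,t)$. This is the first claim.

As $w$ is Lipschitz, the same inequalities show that $w\neq0$ on a fixed fraction of $B_s(x,t)$. By the Lebesgue density theorem, $\{w=0\}$ is a null set in $\R^{n+1}\times(0,\tau)$. The integral in \eqref{vertical} is the measure of $\{(x,t)\in Z_8\times(0,\tau):|u(x,t)|<8\}$. By \eqref{limit}, a point where $w\ne0$ is outside this set for all small $\mu$. Dominated convergence gives \eqref{vertical}.
\end{proof}

\section{Regularity from the Swept Volume.}

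By Lemma \ref{collar}(1), almost every segment crossing $Q_8$ in the direction $e$ meets $N_t$ transversally, at points $q_1,\dots,q_{2j+1}$ where $\nu_e$ has the signs $+,-,\dots,+$. For bounded Borel functions $\varphi$, the area formula gives
\begin{equation}\label{degree}
\int_{N_t\cap Q_8}\varphi\,\nu_e=\int_{D_8\times(-8,8)}\big(\varphi(q_1)-\varphi(q_2)+\dots+\varphi(q_{2j+1})\big)\,dx'dz .
\end{equation}
If $\varphi$ does not depend on $x_{n+1}$, the right side is simply $\int\varphi\,dx'dz$. We can now prove the main estimate.

\begin{prop}\label{excess}
For small $\mu$,
\[
\int_0^\tau\!\!\int_{N_t\cap Q_7}(1-\nu_e)^2\le C\eps .
\]
\end{prop}

\begin{proof}
Unmarked integrals are over $N_t\cap Q_8$. Let $\zeta(z)$ be a cutoff function, equal to one on $[-7,7]$ and supported in $(-8,8)$. Since $\frac{d}{dt}\int_{E_t\cap Q_8}\zeta=-\int\zeta H$, Lemma \ref{collar}(1) and Definition \ref{def}(4) give, for small $\mu$,
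\[
\int_0^\tau\!\!\int\zeta H\le\big|E_0\cap Q_8\cap\{x_{n+1}\ge-3\eps\}\big|\le C\eps .
\]
By Proposition \ref{convex}, $|H|\le H+2\kappa\nu_z$. So by \eqref{vertical}, for small $\mu$,
\begin{equation}\label{swept}
\int_0^\tau\!\!\int\big(\zeta|H|+\nu_z\big)\le C\eps .
\end{equation}

Let $Y(x')$ be a vector field on $\R^n$, supported in $D_8$ and equal to $x'$ on $D_7$. By Lemma \ref{collar}(1), $\zeta Y$ has compact support in $N_t\cap Q_8$. The first variation formula for this field reads
\[
\int\zeta\,\big(\Div Y-\nu'\cdot D_{\nu'}Y\big)=\int(\zeta H+\zeta'\nu_z)\,Y\cdot\nu',
\]
where $\Div Y$ is the divergence in $\R^n$. By \eqref{degree}, $\int\zeta\,\nu_e\Div Y=0$. Subtracting, we obtain
\begin{equation}\label{variation}
\int\zeta\,\big[(1-\nu_e)\Div Y-\nu'\cdot D_{\nu'}Y\big]\le C\int\big(\zeta|H|+\nu_z\big).
\end{equation}
Over $D_7$ the bracket equals
\[
n(1-\nu_e)-|\nu'|^2\ \ge\ 2(1-\nu_e)-(1-\nu_e^2)=(1-\nu_e)^2 .
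\]
Over $D_8\setminus D_7$ its absolute value is at most $C(1-\nu_e)\le C\eps\nu_e$, by Lemma \ref{collar}(2). By \eqref{degree} this part contributes at most $C\eps$. Now integrate \eqref{variation} in time and use \eqref{swept}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{A curvature bound.} For small $\mu$, choose $t_1\in(0,\tau/4)$ with
\[
\int_{N_{t_1}\cap Q_7}(1-\nu_e)^2\le C\eps/\tau .
\]
Let $\Psi$ be a Gaussian as in Theorem \ref{white}, with $k=n+1$, any center, and $\sigma\in[\tau/8,\tau]$. Along a line in the direction $e$, the function $\Psi$ increases and then decreases, so an alternating sum as in \eqref{degree} is at most the maximum of $\Psi$ on the line. These maxima integrate to one over all such lines. Hence $\int_{N_{t_1}\cap Q_7}\Psi\nu_e\le1$. For $0<\delta\le1$ we have the elementary inequality
\[
1\le(1+\delta)\nu_e+\delta^{-1}(1-\nu_e)^2 .
\]
Taking $\delta=\delta_0/2$, we find for small $\eps$ that
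\[
\int_{N_{t_1}\cap Q_7}\Psi\le1+\frac{\delta_0}2+C\eps\,\tau^{-(n+3)/2}\le1+\delta_0 .
\]
Theorem \ref{white} gives $|A|\le C/\sqrt\tau$ on $N_t\cap Q_6$ for $t\in[\tau/2,\tau]$.

\emph{A single sheet.} Let $p\in N_t\cap Q_5$ with $t\in[3\tau/4,\tau]$, and dilate the flow parabolically by $\tau^{-1/2}$. By the interior estimates, the sheet through $(p,t)$ is then a graph over a backward parabolic cylinder of fixed size, with all derivatives bounded. Since $|\nu-e|^4=4(1-\nu_e)^2$, Proposition \ref{excess} bounds the spacetime integral of $|\nu-e|^4$ over this sheet by $C\eps\tau^{-(n+3)/2}\le\sqrt\eps$. By interpolation, the $C^1$ norm of $\nu-e$ on it is at most $C\eps^\gamma$ for some $\gamma=\gamma(n)>0$. Scaling back,
\begin{equation}\label{flat}
|\nu-e|+|A|\le C\eps^\gamma\tau^{-1/2}\quad\text{on }N_t\cap Q_5,\qquad 3\tau/4\le t\le\tau .
\end{equation}
The right side tends to zero with $\eps$. In particular $\nu_e>0$, so each segment crossing $Q_5$ in the direction $e$ meets $N_t$ exactly once. Thus $N_t\cap Q_5$ is a single graph. Together with \eqref{outside}, this shows that for these times $N_t$ is $\ell$-regular at all its points with $|z|<4$.

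\emph{The limit.} Put $t_0=7\tau/8$ and let $\mu\to0$. In $\{|z|<4\}$ the flows have uniformly bounded speed near time $t_0$. So \eqref{limit} and Proposition \ref{nofat} show that $N_{t_0}$ converges there to $L_{t_0}\times\R$, locally in the Hausdorff sense. By $\ell$-regularity and the interior estimates, the convergence is smooth and one-sheeted. Therefore $L_{t_0}$ is a smooth hypersurface which is $c(n)\ell$-regular everywhere. Also $L_{t_0}\cap Z_4$ is a graph over $D_4$, lying in the slab of Lemma \ref{collar} and satisfying \eqref{flat}.

By Section 2.2, $L_t$ is a smooth flow with $|A|\le C(n,r)$ on $[t_0,t_0+\eta]$, for some $\eta=\eta(n,r)>0$. During this time its points move by at most $C(n,r)\eta$. Since $\partial_t\nu=\nabla H$, the interior estimates show that its normals turn by at most $C(n,r)\sqrt\eta$. After decreasing $\eta$, it therefore remains a graph in $Z_{10/3}$. Finally, $t_0<T$ when $\eps$ is small.
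\end{proof}

\section{Long Time Convergence to a Plane.}

\begin{proof}[Proof of Corollary \ref{plane}]
The hypothesis applied in the collar gives $e\cdot\omega\ge b-2\eps$. Inside $Z_4$ the normal of $L_{t_0}$ is close to $e$, by \eqref{flat}. Outside $Z_4$ it is within $C\sqrt\tau$ of a normal of $M\setminus Z_1$, by \eqref{outside} and passage to the limit. So for small $\eps$, $L_{t_0}$ bounds a region whose outward normal satisfies $\nu\cdot\omega\ge b/2$. It is thus the graph of a Lipschitz function $U$ on $P_1$. Comparison with large spheres shows that $U\to0$ at infinity.

By \cite{EH} the flow continues for all time as a smooth graph, with $U_t=g^{ij}U_{ij}$. The matrix $(g^{ij})$ has eigenvalues in $(0,1]$ and trace at least $n-1$. So $\phi(y,t)=t^{-(n-1)/2}\exp(-|y|^2/4t)$ is a supersolution of this linear equation. For each $\delta>0$ we have $|U|\le\delta+C_\delta\phi$ at time $t_0$, and hence at all later times. Thus $U\to0$ uniformly, and smoothly by the interior estimates.
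\end{proof}

\section{Examples for Theorem \ref{main}.}

The hypotheses can be met for all small $\eps$ with fixed data. Choose $\psi\in C^\infty_c(\R^n)$ which on $D_R$ is positive and equal to a constant minus $|x'|^2$. The graph of $\eps^2\psi$ is $\eps$-admissible with $m=2$ and $r=R/100$. It remains so if we add to its subgraph finitely many round balls of total volume $\eps/2$, lying over $D$ and disjoint from it and from each other. If the balls have radius $s$, their total area is of order $\eps/s$, which is arbitrarily large, and for small $s$ each of them becomes singular before time $T$. They may be placed at any height. For connected examples made from thin tubes, see \cite[Section 7]{M}.

\end{document}
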